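\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\bS{{\mathbb S}}
\def\1{{\bf 1}}
\def\CC{{\mathcal C}}
\def\ZZ{{\mathcal Z}}
\def\Y{{\mathcal Y}}
\def\I{{\mathcal I}}
\def\EE{{\mathcal E}}
\def\g{\mathfrak g}
\def\wg{\widehat{\mathfrak g}}
\def\bt{\boxtimes}
\def\<{\langle}
\def\>{\rangle}
\def\wt{{\rm wt}}
\def\tr{{\rm tr}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\ev{{\rm ev}}
\def\coev{{\rm coev}}
\def\tev{\widetilde{\rm ev}}
\def\tcoev{\widetilde{\rm coev}}

\begin{document}
\title[Coset vertex operator algebras]{Trace functions of coset vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
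Let $K$ be the commutant of a strong rational vertex operator algebra $U$ in a strong rational vertex operator algebra $V$. A modular transformation formula is proved for the trace functions of all multiplicity spaces, without assuming that $K$ is rational or $C_2$-cofinite. Under a condition satisfied by the Goddard--Kent--Olive cosets, the multiplicity spaces are decomposed into irreducible $K$-modules, and the $S$-matrix of the trace functions of these irreducible modules is determined.
\end{abstract}
\maketitle

\section{Introduction}

This paper extends the modular transformation formula of Dong, Kac and Ren \cite{DKR} from the parafermion vertex operator algebras to general cosets. In particular, we find the $S$-matrix of the irreducible constituents of a coset whose rationality is not known.

Let $U\subset V$ be strong rational vertex operator algebras with irreducible modules $U^a$ and $M^i$. The commutant $K$ of $U$ in $V$ acts on the multiplicity spaces $M^{i,a}=\Hom_U(U^a,M^i)$. It is conjectured that $K$ is rational and $C_2$-cofinite. McRae \cite{Mc1} reduced rationality to $C_2$-cofiniteness, and Riesen \cite{R} settled the corresponding problem for finite orbifolds. To our knowledge the coset problem remains open, even for the cosets of affine vertex operator algebras introduced in \cite{GKO}.

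For those cosets the characters of the $M^{i,a}$ are the branching functions, whose transformation law is due to Kac, Peterson and Wakimoto \cite{KP}, \cite{KW}. The main theorem of \cite{DKR} extends this law to the trace functions $Z_{M^{i,a}}(w,\tau)$, $w\in K$, when $K$ is a parafermion algebra $K(\g,k)$. In that case $K$ is rational and $C_2$-cofinite, and the nonzero $M^{i,a}$ are irreducible. Lin \cite{Lin} treated the diagonal cosets under the hypothesis that $K$ is rational and $C_2$-cofinite. The same hypothesis is made in the general coset results of \cite{KM} and \cite{DRX}, while \cite{Mc2} assumes a braided tensor category of $K$-modules. A further difficulty is that $M^{i,a}$ can be reducible. The resulting fixed point resolution was studied in the physics literature \cite{FSS1}, \cite{FSS2} and, for conformal nets, by Xu \cite{X1}. The expected module category of a coset was described in \cite{FFRS}, assuming that the categories involved are modular.

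We prove three results. First, with no hypothesis on $K$, the trace functions of the $M^{i,a}$ converge and
$$Z_{M^{i,a}}(w,\frac{-1}{\tau})=\tau^{\wt[w]}\sum_{j,b}S^V_{ij}\,\overline{S^U_{ab}}\,Z_{M^{j,b}}(w,\tau).$$
There is also a formula in which $w$ lies in an arbitrary multiplicity space (Theorem \ref{thmA}). This contains the theorem of \cite{DKR} and removes the hypothesis from the transformation formula of \cite{Lin}. For the other two results we require that the vectors of weight zero in the $M^{i,a}$ be vacuum-like, which holds for the cosets of \cite{GKO}. The second result is that each $M^{i,a}$ is a finite direct sum of irreducible $K$-modules, and that all homomorphisms between multiplicity spaces come from vacuum-like vectors (Theorem \ref{thmB}). The third and main result is that the irreducible constituents correspond bijectively to the simple objects of a modular tensor category constructed from $U\subset V$, and that their trace functions transform by its $S$-matrix (Theorem \ref{main}). We do not prove that $K$ is rational or that it has no other irreducible modules.

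As in \cite{KP} and \cite{DKR}, we expand a correlation function of $V$ in those of $U$ and compare coefficients. We insert arbitrary vectors of $U$-modules instead of Cartan variables. The functions of $U$ are then linearly independent at every single point, and this forces the coefficients to converge. For complete reducibility we use associativity to extract, from the vertex operators of $K$, an averaging operator which preserves every submodule. It yields a separability idempotent for the algebra of $K$-endomorphisms. A projection onto an irreducible summand is then the intertwining operator of a vacuum-like vector, so the first result applies to it.

Section 2 collects background. Section 3 recalls the modular invariance of intertwining operators and gives two lemmas. Section 4 constructs intertwining operators among the multiplicity spaces. The three results are proved in Sections 5, 6 and 7. Section 8 specializes them to simple currents and affine Lie algebras.

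\section{Basics}

This section fixes notation and states the known results that we need. We use the terminology of \cite{FHL}, and a module is an ordinary module. Following \cite{DKR}, a vertex operator algebra $V$ is {\em strong rational} if
\begin{enumerate}
\item[(V1)] $V$ is simple, $V=\oplus_{n\ge0}V_n$ and $V_0=\C\1$,
\item[(V2)] $V$ is rational and $C_2$-cofinite,
\item[(V3)] every irreducible module other than $V$ has positive conformal weight.
\end{enumerate}
Such a $V$ has finitely many irreducible modules $M^0=V,M^1,\dots$. Their weights and the central charge $c_V$ are rational \cite{DLM}, and every weak module is a direct sum of copies of them \cite{ABD}. We write $\varepsilon(v)$ for the coefficient of $\1$ in $v\in V$.

For a module $M$ over any vertex operator algebra $V$, put
$$Z_M(v,q)=\tr_M\,o(v)q^{L(0)-c_V/24},$$
where $o(v)$ is the weight preserving component of $Y(v,1)$. When this series converges for $0<|q|<1$, we write $Z_M(v,\tau)$ with $q=e^{2\pi i\tau}$ and $\tau$ in the upper half plane $\HH$. As in \cite{Z}, let $\sum_n v[n]z^{-n-1}=Y(e^{zL(0)}v,e^z-1)$ and
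\begin{equation}\label{L0}
L[0]=L(0)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L(n).
\end{equation}
The notation $\wt[v]$ presupposes that $v$ is an eigenvector of $L[0]$, and denotes its eigenvalue.

\begin{thm}[\cite{Z}, \cite{DLN}]\label{zhu}
If $V$ is strong rational, there is a unitary representation $\rho_V$ of $SL_2(\Z)$, whose kernel is a congruence subgroup, such that
$$Z_{M^i}(v,\gamma\tau)=(\gamma_{21}\tau+\gamma_{22})^{\wt[v]}\sum_j\rho_V(\gamma)_{ij}Z_{M^j}(v,\tau).$$
\end{thm}

We set $S^V=\rho_V\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{thm}[\cite{H1}, \cite{H3}]\label{huang}
The modules of a strong rational $V$ form a modular tensor category $\CC_V$ with product $\bt$, braiding $\sigma$ and twist $\theta=e^{2\pi iL(0)}$. The dual $M^*$ is the contragredient module. There are universal intertwining operators $\Y=\Y_{M,N}$ of type $\binom{M\bt N}{M\ N}$, natural in $M$ and $N$, whose coefficients span $M\bt N$. They have the following properties.

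(1) $\Y_{V,M}=Y_M$ under the identification $V\bt M=M$.

(2) $\sigma_{M,N}\Y(m,z)n=e^{zL(-1)}\Y(n,e^{\pi i}z)m$.

(3) The matrix coefficients of
$$\Y(m_1,z_1)\Y(m_2,z_2)m_3\quad\text{and}\quad\Y(\Y(m_1,z_0)m_2,z_2)m_3$$
converge absolutely for $|z_1|>|z_2|>0$ and $|z_2|>|z_0|>0$ respectively. The associativity isomorphism identifies them for real $z_1>z_2>z_0=z_1-z_2>0$.
\end{thm}

We suppress associativity isomorphisms and identify $X^{**}$ with $X$. The duality maps are $\ev_X:X^*\bt X\to 1$ and $\coev_X:1\to X\bt X^*$, together with $\tev_X=\ev_{X^*}$ and $\tcoev_X=\coev_{X^*}$. They satisfy
\begin{equation}\label{ribbon}
\tev_X=\ev_X\,\sigma_{X,X^*}(\theta_X\bt1).
\end{equation}
Put $\mu_{X,Y}=\sigma_{Y,X}\sigma_{X,Y}$. The dimension of $X$ is $d_X$, and $D=(\sum_{X\ \rm simple}d_X^2)^{1/2}$. For $\CC_V$ we write $D_V$. By (V3), nonzero objects of $\CC_V$ have positive dimension and $S^V_{00}=1/D_V$ \cite{DJX}, \cite{DLN}.

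\begin{thm}[\cite{KO}]\label{KO}
Let $B$ be a commutative algebra in a modular tensor category $\ZZ$ with positive dimensions. Assume that $\dim\Hom(1,B)=1$, that $\theta_B=1$, and that the pairing $B\bt B\to B\to 1$ is nondegenerate.

(1) The $B$-modules form a semisimple monoidal category $\ZZ_B$. The functor $\Phi(P)=B\bt P$ is monoidal, and $\Hom_B(\Phi(P),L)=\Hom(P,L)$.

(2) A simple $B$-module $L$ is local if and only if $\theta_L$ is a scalar.

(3) The local modules form a modular tensor category $\ZZ_B^0$, with braiding and twist induced from $\ZZ$. In this category $L$ has dimension $d_L/d_B$, and $D$ is replaced by $D/d_B$.
\end{thm}

\section{Modular invariance of intertwining operators}

Even to study ordinary traces for a coset, we shall need traces of intertwining operators for $U$ and $V$. For an object $J$ of a modular tensor category let
$$H(J)=\bigoplus_{P\ \rm simple}\Hom(J\bt P,P).$$
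Define an operator $\bS$ on $H(J)$ by giving, for $f:J\bt P\to P$, the components
\begin{equation}\label{S}
(\bS f)_Q=\frac{d_Q}{D}\,(\tev_P\bt1_Q)(f\bt\mu_{P^*,Q})(1_J\bt\coev_P\bt1_Q).
\end{equation}
Its inverse is obtained by replacing $\mu$ with $\mu^{-1}$ \cite{BK}, \cite{Ko}.

Let $V$ be strong rational and $M$ a $V$-module. For $f=(f_i)\in H(M)$ and $v\in M$, let $o_f(v)$ act on $M^i$ as the weight preserving component of $f_i\Y(v,1)$. Set
$$Z_f(v,q)=\sum_i\tr_{M^i}\,o_f(v)q^{L(0)-c_V/24}.$$

\begin{thm}\label{kong}
The series $Z_f(v,q)$ converges to a holomorphic function on $\HH$. Moreover:

(1) $Z_f(v,-1/\tau)=\tau^{\wt[v]}Z_{\bS f}(v,\tau)$, where $0<\arg\tau<\pi$.

(2) For $u\in V$, with the Eisenstein series $E_{2k}$ normalized as in \cite{DLM},
$$\sum_i\tr_{M^i}o(u)o_f(v)q^{L(0)-c_V/24}=Z_f(u[-1]v,\tau)-\sum_{k\ge1}E_{2k}(\tau)Z_f(u[2k-1]v,\tau).$$
\end{thm}

Convergence, modular invariance and the recursion (2) are proved in \cite{M} and \cite{H2}, extending \cite{Z}. The identification of the operator in (1) with (\ref{S}) is due to Kong \cite{Ko}, building on \cite{HK}. We have written it in the conventions of Theorem \ref{huang}. For $M=V$ it reads $S^V_{ij}=D_V^{-1}\tr\,\mu_{(M^i)^*,M^j}$.

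\begin{lem}\label{point}
Fix $\tau_0\in\HH$. If $Z_f(v,\tau_0)=0$ for all $v\in M$, then $f=0$.
\end{lem}
\begin{proof}
For $u=\omega-\frac{c_V}{24}\1$, Theorem \ref{kong} (2) expresses $\partial_\tau Z_f(v,\tau)$ as a finite combination of functions $Z_f(v',\tau)$ with holomorphic coefficients. By induction all derivatives of all $Z_f(v,\tau)$ vanish at $\tau_0$. So $Z_f=0$, and the left side of Theorem \ref{kong} (2) is zero for all $u$ and $v$.

Suppose $f\ne0$, and let $\lambda$ be the least conformal weight of an $M^i$ with $f_i\ne0$. The coefficient of $q^{\lambda-c_V/24}$ gives $\sum_i\tr_{M^i_\lambda}o(u)o_f(v)=0$, where the sum is over the $M^i$ of conformal weight $\lambda$. The Zhu algebra maps onto the product of the corresponding algebras $\End\,M^i_\lambda$ \cite{Z}. Hence all $o_f(v)$ vanish on these top levels. An intertwining operator between irreducible modules is determined by its matrix coefficients between the top levels \cite{FZ}. Thus $f_i=0$ for these $i$, a contradiction.
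\end{proof}

Fix a positive integer $\ell$. A series in $\C((q^{1/\ell}))$ is called {\em convergent} if it converges for $0<|q|<1$. We then regard it as a function on $\HH$.

\begin{lem}\label{divide}
Let $\phi_1,\dots,\phi_r$ be linear maps from a vector space $X$ to convergent series. Assume that for each $\tau_0\in\HH$ the functionals $x\mapsto\phi_\nu(x)(\tau_0)$ are linearly independent. If $\psi_1,\dots,\psi_r\in\C((q^{1/\ell}))$ and $\sum_\nu\phi_\nu(x)\psi_\nu$ is convergent for every $x\in X$, then each $\psi_\nu$ is convergent.
\end{lem}
\begin{proof}
Given $\tau_0$, choose $x_1,\dots,x_r$ such that $\delta=\det(\phi_\nu(x_s))$ is nonzero at $\tau_0$. By Cramer's rule $\delta\psi_\nu$ is convergent. So $\psi_\nu$ is the Laurent expansion at $0$ of a meromorphic function of $t=q^{1/\ell}$ on $|t|<1$, with no pole at $e^{2\pi i\tau_0/\ell}$. This function is determined by $\psi_\nu$, and $\tau_0$ is arbitrary. Hence it has no pole in $0<|t|<1$, and its Laurent series converges there.
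\end{proof}

\section{Coset vertex operator algebras}

From now on $V$ is strong rational, and $U$ is a strong rational subalgebra with conformal vector $\omega^U\in V_2$ satisfying $L(1)\omega^U=0$. The commutant $K$ of $U$ is a vertex operator algebra with conformal vector $\omega-\omega^U$ and central charge $c_K=c_V-c_U$ \cite{FZ}. Its Virasoro operators are denoted by $L^K(n)$. For any $V$-module $M$, evaluation gives an isomorphism of $U\otimes K$-modules
\begin{equation}\label{dec}
M=\bigoplus_aU^a\otimes\Hom_U(U^a,M).
\end{equation}
It follows that $\Hom_U(U^a,M)$ is an ordinary $K$-module. We choose $\ell$ so that $\frac1\ell\Z$ contains $c_U/24$, $c_V/24$ and all weights of $U$-modules and $V$-modules.

Let $\CC_U^{\rm op}$ be $\CC_U$ with the arrows reversed and the same tensor product. Its associativity isomorphisms, braiding and twist are the inverses of those of $\CC_U$. Its maps $\ev$ and $\coev$ are the maps $\tcoev$ and $\tev$ of $\CC_U$. Let $\ZZ$ be the Deligne product of $\CC_V$ and $\CC_U^{\rm op}$. This is a modular tensor category with positive dimensions and $D=D_VD_U$. Its objects are direct sums of pairs $(M,X)$, and its simple objects are the pairs $(M^i,U^a)$. Define a linear functor $F$ from $\ZZ$ to $K$-modules by
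$$F(M,X)=\Hom_U(X,M),\qquad F(f\otimes g)\xi=f\circ\xi\circ g.$$
Thus $F(1)=K$ and $F(M^i,U^a)=M^{i,a}$.

By \cite[Theorem 2.10]{ADL}, a space of intertwining operators among tensor product modules for $U\otimes K$ is the tensor product of the corresponding spaces for $U$ and for $K$, provided one of these is finite dimensional. This proviso holds for $U$. Apply this to $\Y_{M,N}$, using (\ref{dec}) and the universal property of $\Y_{X,Y}$. For $P=(M,X)$ and $Q=(N,Y)$ we obtain a unique intertwining operator $\I$ of $K$-modules, of type $\binom{F(P\bt Q)}{F(P)\ F(Q)}$, such that
\begin{equation}\label{I}
\Y_{M,N}(\xi(x),z)\eta(y)=\big(\I(\xi,z)\eta\big)\big(\Y_{X,Y}(x,z)y\big)
\end{equation}
for $\xi\in F(P)$, $\eta\in F(Q)$, $x\in X$ and $y\in Y$. We extend $\I$ additively to all objects. It is natural in $P$ and $Q$.

\begin{prop}\label{assoc}
The operators $\I$ satisfy (1)--(3) of Theorem \ref{huang}, with $V$ replaced by $K$ and with the structure maps of $\ZZ$ acting through $F$. Also $F(\theta)=e^{2\pi iL^K(0)}$.
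\end{prop}
\begin{proof}
Properties (1) and (2) and the last assertion follow from the same statements for $V$ and $U$, the relation $L(n)=L^U(n)+L^K(n)$, and the uniqueness in (\ref{I}).

For (3), take $\xi_j\in F(M_j,X_j)$ for $j=1,2,3$. Put $M=M_1\bt(M_2\bt M_3)$ and $X=X_1\bt(X_2\bt X_3)$. Fix $a$, and choose bases $p_\nu$ of $\Hom(X,U^a)$ and $\iota_\nu$ of $\Hom(U^a,X)$ with $p_\nu\iota_{\nu'}=\delta_{\nu\nu'}$. Let $u'$ and $\lambda$ lie in the graded duals of $U^a$ and $F(M,U^a)$. Two applications of (\ref{I}) give the formal identity
$$\<u'\otimes\lambda,\Y(\xi_1(x_1),1)\Y(\xi_2(x_2),q)\xi_3(x_3)\>=\sum_\nu\phi_\nu\psi_\nu,$$
where
$$\phi_\nu=\<u',p_\nu\Y(x_1,1)\Y(x_2,q)x_3\>,\qquad \psi_\nu=\<\lambda,(\I(\xi_1,1)\I(\xi_2,q)\xi_3)\circ\iota_\nu\>.$$
The left side and the $\phi_\nu$ are convergent. Suppose that $\sum c_\nu\phi_\nu$ vanishes at one point for all $u',x_1,x_2,x_3$. Replacing $x_2$ by $L^U(-1)^nx_2$ shows that it vanishes identically. Since the coefficients of the operators $\Y$ span their targets, $\sum c_\nu p_\nu=0$. So the $\phi_\nu$, as functionals of $u'\otimes x_1\otimes x_2\otimes x_3$, are linearly independent at each point. By Lemma \ref{divide} the $\psi_\nu$ are convergent, and homogeneity gives convergence for $|z_1|>|z_2|>0$.

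The same argument with $z_2=1$ and $z_0=q$ treats the iterate. Finally take real $z_1>z_2>z_1-z_2>0$. Associativity for $V$ and for $U$ gives an equality between two linear combinations of the same functionals $\phi_\nu$. Their coefficients are the matrix coefficients of the product and of the iterate of $\I$. These agree by linear independence.
\end{proof}

\begin{lem}\label{pair}
For $y\in F(P^*)$ and $m\in F(P)$ put $(y,m)_P=\varepsilon F(\ev_P)\I(y,1)m$. If $(y,m)_P=0$ for all $y$, then $m=0$.
\end{lem}
\begin{proof}
We may assume that $P=(M,X)$ is simple. Let $Y$ be an irreducible $U$-module, and take $y\in\Hom_U(Y,M^*)$, $x'\in Y$ and $x\in X$. The functional $\varepsilon$ kills every $U$-isotypic component of $V$ except $U\otimes K$. So by (\ref{I}), the number $\varepsilon\,\ev_M\Y(y(x'),1)m(x)$ is zero if $Y\not\cong X^*$, and is a multiple of $(y,m)_P$ if $Y=X^*$. The vectors $y(x')$ span $M^*$. Hence $m(x)$ is in the kernel of the pairing $\varepsilon\,\ev_M\Y(\cdot,1)\cdot$ on $M^*\times M$. This pairing is nondegenerate, since it differs from the contragredient pairing by invertible operators formed from $L(0)$ and $L(1)$ \cite{FHL}. Thus $m(x)=0$ for all $x$.
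\end{proof}

Let $G(J)$ be the kernel of $L^K(-1)$ on $F(J)$. Its elements are the {\em vacuum-like} vectors. For $\xi\in G(J)$ we have $w_n\xi=0$ for $w\in K$ and $n\ge0$, and $w\mapsto w_{-1}\xi$ is a $K$-homomorphism \cite{Li}. In particular $\xi$ has weight zero, $G(J)$ is finite dimensional and $G(1)=\C\1$. The simple $J$ with $G(J)\ne0$ form the {\em Kac--Wakimoto set} (cf.\ \cite{KW}, \cite{DRX}).

For $\xi\in G(J)$ the operator $\I(\xi,z)$ does not depend on $z$. For $m\in F(P)$ we put
$$\xi m=\I(\xi,z)m\in F(J\bt P),\qquad m\xi=F(\sigma_{J,P})(\xi m)\in F(P\bt J).$$

\begin{lem}\label{vac}
Let $\xi,\eta$ be vacuum-like, $w\in K$, $m\in F(P)$ and $y\in F(Q)$.

(1) The maps $m\mapsto\xi m$ and $m\mapsto m\xi$ are $K$-homomorphisms, and $\I(w_{-1}\xi,z)m=Y(w,z)(\xi m)$.

(2) $\I(m,z)\xi=e^{zL^K(-1)}(m\xi)$. In particular the two meanings of $\xi\eta$ agree, this vector is vacuum-like, and $F(\sigma)(\xi\eta)=\eta\xi$.

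(3) $\xi(\eta m)=(\xi\eta)m$, $\ (\I(y,z)m)\xi=\I(y,z)(m\xi)$ and $(y\eta)\xi=y(\eta\xi)$.
\end{lem}
\begin{proof}
Part (1) follows from the commutator and iterate formulas, and (2) from the skew symmetry in Proposition \ref{assoc}. The first identity in (3) is associativity for $\xi,\eta,m$. By (2) and translation covariance, associativity for $y,m,\xi$ reads
$$e^{z_2L^K(-1)}\I(y,z_1-z_2)(m\xi)=e^{z_2L^K(-1)}\big((\I(y,z_1-z_2)m)\xi\big).$$
This gives the second identity. The third is its constant term when $m=\eta$.
\end{proof}

\section{Trace functions for the multiplicity spaces}

We can now prove the transformation formula which needs no hypothesis on $K$. For an object $J$ of $\ZZ$, an element $f=(f_P)\in H(J)$ and any $\xi\in F(J)$, set
$$Z_f(\xi,q)=\sum_{P\ \rm simple}\tr_{F(P)}\,o_f(\xi)q^{L^K(0)-c_K/24},$$
where $o_f(\xi)$ is the weight preserving component of $F(f_P)\I(\xi,1)$. For $J=1$ and $f=1_P$ this is the ordinary trace function of $F(P)$.

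\begin{thm}\label{thmA}
Let $f\in H(J)$, $\xi\in F(J)$ and $w\in K$.

(1) $Z_f(\xi,q)$ converges to a holomorphic function on $\HH$.

(2) $Z_f(\xi,-1/\tau)=\tau^{\wt[\xi]}Z_{\bS f}(\xi,\tau)$, where $\bS$ is given by (\ref{S}) in $\ZZ$.

(3) For $\gamma\in SL_2(\Z)$,
$$Z_{M^{i,a}}(w,\gamma\tau)=(\gamma_{21}\tau+\gamma_{22})^{\wt[w]}\sum_{j,b}\rho_V(\gamma)_{ij}\,\overline{\rho_U(\gamma)_{ab}}\,Z_{M^{j,b}}(w,\tau).$$
\end{thm}
\begin{proof}
By additivity we may take $J=(M,X)$. We argue in four steps.

(a) We have $H(J)=H(M)\otimes H^{\rm op}(X)$, where $H^{\rm op}(X)=\oplus_a\Hom_U(U^a,X\bt U^a)$. The space $H^{\rm op}(X)$ is dual to $H(X)$ under $\<h,g\>=\sum_ah_ag_a$, each $h_ag_a$ being a scalar. Let $h_\nu,g_\nu$ be any dual bases. For $f\in H(M)$ and $x\in X$ we claim that
\begin{equation}\label{fac}
Z_f(\xi(x),q)=\sum_\nu Z_{h_\nu}(x,q)\,Z_{f\otimes g_\nu}(\xi,q)
\end{equation}
as formal series. Indeed, by (\ref{I}) the diagonal block of $f_i\Y(\xi(x),z)$ on $U^a\otimes M^{i,a}$ is
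$$\sum_\nu (h_\nu)_a\Y(x,z)\otimes F(f_i\otimes(g_\nu)_a)\I(\xi,z).$$
Only the terms which preserve both $L^U(0)$ and $L^K(0)$ contribute to the trace, and this gives (\ref{fac}). Part (1) now follows from Theorem \ref{kong}, Lemma \ref{point} for $U$, and Lemma \ref{divide}.

(b) By (\ref{L0}), $\wt[\xi(x)]=\wt[\xi]+\wt[x]$. Evaluate (\ref{fac}) at $-1/\tau$ and use Theorem \ref{kong} (1) for $V$ and $U$. This gives
$$\tau^{\wt[\xi]}Z_{\bS f}(\xi(x),\tau)=\sum_\nu Z_{\bS h_\nu}(x,\tau)\,Z_{f\otimes g_\nu}(\xi,\frac{-1}{\tau}).$$
Let $\bS'$ be the operator on $H^{\rm op}(X)$ transpose to $\bS^{-1}$. Expand the left side by (\ref{fac}), using the dual bases $\bS h_\nu$ and $\bS'g_\nu$. By Lemma \ref{point} we may compare coefficients at each $\tau$. We obtain
$$Z_{f\otimes g}(\xi,\frac{-1}{\tau})=\tau^{\wt[\xi]}Z_{\bS f\otimes\bS'g}(\xi,\tau).$$

(c) For (2) it remains to show that $\bS'$ is the operator $\bS^{\rm op}$ defined by (\ref{S}) in $\CC_U^{\rm op}$. Let $h:X\bt U^a\to U^a$ and $g:U^b\to X\bt U^b$. Written in $\CC_U$,
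$$(\bS^{\rm op}g)_a=\frac{d_{U^a}}{D_U}(1_X\bt\tev_{U^b}\bt1)(g\bt\mu^{-1}_{(U^b)^*,U^a})(\coev_{U^b}\bt1).$$
We must compare
$$\<\bS^{-1}h,g\>=d_{U^b}^{-1}\,\tr\big((\bS^{-1}h)_b\,g\big)\quad\text{and}\quad\<h,\bS^{\rm op}g\>=d_{U^a}^{-1}\,\tr\big(h\,(\bS^{\rm op}g)_a\big).$$
Each is $D_U^{-1}$ times the value of a closed ribbon graph. The graph has two equally oriented circles, colored $U^a$ and $U^b$, which lie side by side and are clasped by $\mu^{-1}$. An edge colored $X$ runs from $g$ to $h$ in the outer region. The circle $U^a$ is on the left in the first graph and on the right in the second. A half turn of the plane carries one to the other, so the two values agree.

(d) Take $J=1$ in (b). Since $S^U$ is unitary, we get (3) for $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $\gamma=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ it follows from $L^K(0)=L(0)-L^U(0)$. These two matrices generate $SL_2(\Z)$.
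\end{proof}

\section{Complete reducibility of the multiplicity spaces}

In the remaining sections we assume:
\begin{enumerate}
\item[(V4)] On each $M^i$, the operator $L^K(-1)$ annihilates the kernel of $L^K(0)$.
\end{enumerate}
Equivalently, $G(P)$ is the whole weight zero space of $F(P)$ for every $P$. This holds whenever each $M^i$ is a unitary representation of the operators $L^K(n)$. In that case $L^K(0)\ge0$, so a vector $v$ of weight zero has $L^K(1)v=0$, and $\|L^K(-1)v\|^2=2(L^K(0)v,v)=0$.

An {\em identification operator} $F(P)\to F(Q)$ is a linear combination of maps
$$m\mapsto F(f)(\xi m),\qquad \xi\in G(J),\quad f:J\bt P\to Q.$$
By Lemma \ref{vac} these are $K$-homomorphisms, and they are closed under composition. They include the maps $F(g)$ and the maps $m\mapsto F(g)(m\xi)$.

\begin{thm}\label{thmB}
Assume (V4). Then each $F(P)$ is a finite direct sum of irreducible $K$-modules, and every $K$-homomorphism $F(P)\to F(Q)$ is an identification operator.
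\end{thm}
\begin{proof}
Write $\pi_0$ for the projection onto weight zero. There are five steps.

(a) For any object $Q$, the pairing
\begin{equation}\label{Gpair}
G(Q)\times G(Q^*)\to\C,\qquad(\xi,\eta)\mapsto\varepsilon F(\tev_Q)(\xi\eta)
\end{equation}
is nondegenerate. Indeed, let $0\ne\eta\in G(Q^*)$. The functional $v\mapsto(v,\eta)_{Q^*}=\varepsilon F(\tev_Q)(v\eta)$ on $F(Q)$ is nonzero by Lemma \ref{pair}. It kills the vectors of nonzero weight, so by (V4) it is nonzero on $G(Q)$. Interchanging $Q$ and $Q^*$ shows that the two spaces have the same dimension. If $\xi_s,\xi^s$ are dual bases, then
\begin{equation}\label{pi}
\pi_0v=\sum_s\big(\varepsilon F(\tev_Q)(v\xi^s)\big)\,\xi_s,\qquad v\in F(Q).
\end{equation}

(b) For an object $A$, and $x\in F(A)$, $y\in F(A^*)$, define an operator on $F(P)$ by
$$\Theta_{x,y}\,m=F(\tev_A\bt1_P)(x\zeta),\qquad\text{where }\zeta=\pi_0\I(y,1)m\in G(A^*\bt P).$$
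We claim that $\Theta_{x,y}$ preserves every $K$-submodule $N$ of $F(P)$. We may take $x$, $y$ and $m\in N$ homogeneous. Let $\lambda$ be a functional of weight $\wt\,x$ in the graded dual of $F(P)$ which vanishes on $N$. For $\frac12<r<1$, Proposition \ref{assoc} gives
\begin{align*}
&\<\lambda,F(\tev_A\bt1_P)\I(x,1)\I(y,r)m\>\\
&\qquad=\<\lambda,Y\big(F(\tev_A)\I(x,1-r)y,r\big)m\>=0,
\end{align*}
because the coefficients of $F(\tev_A)\I(x,z)y$ lie in $K$. The first expression is a convergent series in $r^{1/\ell}$, so all its coefficients vanish. By Lemma \ref{vac} (2), the coefficient of $r^{-\wt\,y-\wt\,m}$ is
$$\<\lambda,e^{L^K(-1)}\Theta_{x,y}m\>=\<\lambda,\Theta_{x,y}m\>.$$
Since $\Theta_{x,y}m$ has weight $\wt\,x$, the claim follows.

By naturality, $\Theta_{x,y}$ acts diagonally on $F(P\oplus P)$. Applying the claim to the graph of a $K$-endomorphism, we see that $\Theta_{x,y}$ commutes with $\End_KF(P)$.

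(c) Take dual bases $\xi_s,\xi^s$ as in (a) for $Q=A^*\bt P$. Define identification operators $T^s_A:F(P)\to F(A)$ and $T^A_s:F(A)\to F(P)$ by
$$T_A^sm=F(\tev_P\bt1_A)(m\xi^s),\qquad T^A_sx=F(\tev_A\bt1_P)(x\xi_s).$$
We have $\tev_Q=\ev_A(1\bt\tev_P\bt1)$. So (\ref{pi}) and Lemma \ref{vac} (3) give
\begin{equation}\label{theta}
\Theta_{x,y}\,m=\sum_s(y,T_A^sm)_A\,T^A_sx.
\end{equation}

(d) Put $\beta=\sum_{J\ \rm simple}d_J\dim G(J)$, which is positive. We show that
\begin{equation}\label{norm}
\sum_{A\ \rm simple}d_A\sum_sT_s^AT^s_A=\beta\,1_{F(P)}.
\end{equation}
The left side does not depend on the dual bases, so we may choose them conveniently. For each simple $J$ take dual bases $\xi_{J,t},\xi^{J,t}$ of $G(J)$ and $G(J^*)$. Take also bases $f_\nu:J\to A^*\bt P$ and $g_\nu:A^*\bt P\to J$ with $g_\nu f_{\nu'}=\delta_{\nu\nu'}1_J$. As $J,\nu,t$ vary, the vectors $F(f_\nu)\xi_{J,t}$ and $F(g_\nu^*)\xi^{J,t}$ form dual bases of $G(Q)$ and $G(Q^*)$. By Lemma \ref{vac} (3), the left side of (\ref{norm}) sends $m$ to
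$$\sum_{J,t}F(\tev_P\bt1_P)\Big(m\,\big(F(\varphi_J)(\xi^{J,t}\xi_{J,t})\big)\Big),$$
where
$$\varphi_J=\sum_{A,\nu}d_A(1\bt\tev_A\bt1)(g_\nu^*\bt f_\nu):\ J^*\bt J\to P^*\bt P.$$

Let $\hat f_\nu:J\bt P^*\to A^*$ and $\hat g_\nu:A^*\to J\bt P^*$ correspond to $f_\nu$ and $g_\nu$ by duality. Then $\tr(\hat f_{\nu'}\hat g_\nu)=\tr(g_\nu f_{\nu'})=\delta_{\nu\nu'}d_J$. By semisimplicity, $\sum_{A,\nu}d_A\hat g_\nu\hat f_\nu=d_J1_{J\bt P^*}$. Under duality this identity becomes $\varphi_J=d_J\,\tcoev_P\,\ev_J$. Moreover $F(\theta_J)\xi_{J,t}=\xi_{J,t}$, so (\ref{ribbon}) and Lemma \ref{vac} (2) give
$$F(\ev_J)(\xi^{J,t}\xi_{J,t})=F(\tev_J)(\xi_{J,t}\xi^{J,t})=\1.$$
Each pair $(J,t)$ therefore contributes $d_Jm$, which proves (\ref{norm}).

(e) Now let $P$ be the direct sum of all simple objects, and put $W=F(P)$ and $\EE=\End_KW$. It suffices to prove the theorem for $W$ and $\EE$. Regard $T_s^A$ and $T_A^s$ as elements of $\EE$, and write
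$$\beta^{-1}\sum_{A,s}d_A\,T_s^A\otimes T^s_A=\sum_ja_j\otimes b_j,$$
where the $a_j,b_j$ are identification operators and the $b_j$ are linearly independent. By (\ref{norm}), $\sum_j a_jb_j=1$.

For any linear operator $R$ on $W$, set $E(R)=\sum_ja_jRb_j$. By Lemma \ref{pair}, a linear operator on $F(A)$ agrees on any given finite dimensional subspace with a finite sum of operators $(y,\cdot)_A\,x$. So by (\ref{theta}), $E(R)$ agrees on any given finite set of vectors with a finite sum of operators $\Theta_{x,y}$. By (b), $E(R)$ preserves all submodules and commutes with $\EE$.

Thus $\sum_j\phi a_jRb_j=\sum_j a_jRb_j\phi$ for $\phi\in\EE$. Letting $R$ run over the operators of rank one, we get
\begin{equation}\label{sep}
\sum_j\phi a_j\otimes b_j=\sum_ja_j\otimes b_j\phi .
\end{equation}
Hence each $\phi a_j$ is in the span of the $a_k$, and $\phi=\sum_j\phi a_jb_j$ is in the span of the $a_kb_j$. So $\EE$ is finite dimensional and consists of identification operators. By (\ref{sep}), $\sum_j a_j\otimes b_j$ is a separability idempotent, so $\EE$ is semisimple.

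We can therefore write $W=\oplus_\psi W_\psi\otimes N_\psi$, a finite sum in which the $W_\psi$ are the simple $\EE$-modules and the $N_\psi$ are $K$-modules. Let $R$ act on one summand as $1\otimes R'$, with $R'$ any linear operator on $N_\psi$, and as zero on the others. Then $R$ commutes with $\EE$, so $R=E(R)$ preserves every submodule of $W$. Since $R'$ is arbitrary, $N_\psi$ is irreducible.
\end{proof}

\section{Trace functions for the irreducible modules}

We now organize the vacuum-like vectors into an algebra in $\ZZ$. Its local modules give a category of the form proposed in \cite{FFRS}.

Since $\ZZ$ is semisimple with finitely many simple objects, the functor $G$ is representable. That is, there are an object $C$ and a vector $\xi_C\in G(C)$ such that
$$\Hom(C,P)\to G(P),\qquad f\mapsto F(f)\xi_C$$
is bijective for all $P$. Define $\Delta:C\to C\bt C$ and $\epsilon_C:C\to1$ by $F(\Delta)\xi_C=\xi_C\xi_C$ and $F(\epsilon_C)\xi_C=\1$. Let $B=C^*$, with multiplication $\Delta^*$ and unit $\epsilon_C^*$. By (\ref{Gpair}), the multiplicity of $(M^i,U^a)$ in $B$ is the dimension of the weight zero space of $M^{i,a}$. Thus $d_B=\beta$.

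\begin{prop}\label{B}
The algebra $B$ satisfies the hypotheses of Theorem \ref{KO}. There is a full linear functor $\bar F$ from $\ZZ_B$ to $K$-modules with $\bar F\Phi=F$. If $L$ is simple and $\bar F(L)\ne0$, then $L$ is local.
\end{prop}
\begin{proof}
By Lemma \ref{vac}, $C$ is a cocommutative coalgebra, so $B$ is a commutative algebra. We have $\dim\Hom(C,1)=\dim G(1)=1$. Also $\theta_C=1$, because $F(\theta_C)\xi_C=\xi_C$. The pairing on $B$ is nondegenerate exactly when, for each simple $J$, the form
$$\Hom(C,J)\times\Hom(C,J^*)\to\C\epsilon_C,\qquad(f,g)\mapsto\tev_J(f\bt g)\Delta$$
is nondegenerate. This form is (\ref{Gpair}).

Duality gives the identifications
\begin{equation}\label{kl}
\Hom_B(\Phi(P),\Phi(Q))=\Hom(P,B\bt Q)=\Hom(C\bt P,Q).
\end{equation}
Under them, the composite of $f$ followed by $g$ becomes $g(1_C\bt f)(\Delta\bt1)$. For $f:C\bt P\to Q$ put $\bar F(f)m=F(f)(\xi_Cm)$. By Lemma \ref{vac} (3), this defines a functor on the modules $\Phi(P)$. Every identification operator has the form $\bar F(f)$, so the functor is full by Theorem \ref{thmB}. Each $B$-module is a direct summand of some $\Phi(P)$. Taking images of idempotents extends $\bar F$ to a full functor on $\ZZ_B$.

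Let $L$ be simple, and let $P$ be a simple object of $\ZZ$ contained in $L$. Then $L$ is a summand of $\Phi(P)$, so $e^{2\pi iL^K(0)}$ acts on $\bar F(L)\subset F(P)$ as $\theta_P$. If $\bar F(L)\ne0$, all such $P$ have the same twist, and $L$ is local.
\end{proof}

For a simple object $L$ of $\ZZ_B^0$ write $N^L=\bar F(L)$. In particular $N^B=K$. The normalized $S$-matrix of $\ZZ_B^0$ is
$$S^K_{L,L'}=\frac{d_B}{D_VD_U}\,\tr\,\mu_{L^*,L'},$$
where the monodromy and the trace are taken in $\ZZ_B^0$. Here is the main theorem.

\begin{thm}\label{main}
Let $U\subset V$ be strong rational and assume (V4). Let $L,L'$ run over the isomorphism classes of simple objects of $\ZZ_B^0$.

(1) The $N^L$ are nonzero, irreducible and pairwise inequivalent, and
$$M^{i,a}\cong\bigoplus_L\Hom_{\ZZ}\big((M^i,U^a),L\big)\otimes N^L.$$

(2) For $w\in K$, the series $Z_{N^L}(w,q)$ converges to a holomorphic function on $\HH$, and $Z_{N^L}(w,\tau+1)=\theta_Le^{-2\pi ic_K/24}Z_{N^L}(w,\tau)$.

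(3) $\displaystyle Z_{N^L}(w,\frac{-1}{\tau})=\tau^{\wt[w]}\sum_{L'}S^K_{L,L'}Z_{N^{L'}}(w,\tau)$.
\end{thm}
\begin{proof}
By Theorem \ref{thmB} and the fullness of $\bar F$, each $N^L$ is irreducible or zero, and the nonzero ones are inequivalent. Decomposing $\Phi(P)$ and using Proposition \ref{B} gives the formula in (1). We prove (2) and (3) first, and the nonvanishing of $N^L$ last.

(a) Choose a simple $P$ and $B$-homomorphisms $p:\Phi(P)\to L$ and $\iota:L\to\Phi(P)$ with $p\iota=1$. Put $e=\iota p$. By (\ref{kl}), $H(C)=\oplus_Q\End_B\Phi(Q)$, so $e\in H(C)$. For any $f\in H(C)$, Lemma \ref{vac} (1) gives
\begin{equation}\label{tr}
Z_f(w_{-1}\xi_C,q)=\sum_Q\tr_{F(Q)}\,\bar F(f_Q)\,o(w)q^{L^K(0)-c_K/24}.
\end{equation}
For $f=e$ this is $Z_{N^L}(w,q)$, which therefore converges by Theorem \ref{thmA}. The rest of (2) holds because $e^{2\pi iL^K(0)}=\theta_P=\theta_L$ on $N^L$. As $\wt[w_{-1}\xi_C]=\wt[w]$, Theorem \ref{thmA} also gives
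\begin{equation}\label{tr2}
Z_{N^L}(w,\frac{-1}{\tau})=\tau^{\wt[w]}Z_{\bS e}(w_{-1}\xi_C,\tau).
\end{equation}

(b) We compute $(\bS e)_Q$ on the local summands of $\Phi(Q)$. In this step, tensor products of $B$-homomorphisms are taken over $B$. Under (\ref{kl}), formula (\ref{S}) becomes
$$(\bS e)_Q=\frac{d_Q}{D}\big(\Phi(\tev_P)\bt1\big)\big(e\bt\Phi(\mu_{P^*,Q})\big)\big(\Phi(\coev_P)\bt1\big).$$
By duality there is a unique $\bar p:\Phi(P^*)\to L^*$ with $\Phi(\tev_P)(\iota\bt1)=\tev_L(1\bt\bar p)$. We claim that
\begin{equation}\label{u}
(p\bt\bar p)\Phi(\coev_P)=\coev_L.
\end{equation}
Both sides lie in the one dimensional space $\Hom_B(B,L\bt_BL^*)$. Composing the left side with $\tev_L$ gives the partial trace over $P$ of $e\in\End(B\bt P)$. This is a $B$-endomorphism of $B$, hence a scalar $t$. Taking its trace in $\ZZ$ gives $td_B=d_L$. So $t=\tev_L\coev_L\ne0$, and (\ref{u}) follows.

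If $p_j:\Phi(P_j)\to L_j$, $j=1,2$, are $B$-homomorphisms to local modules, then
$$(p_2\bt p_1)\Phi(\sigma_{P_1,P_2})=\sigma_{L_1,L_2}(p_1\bt p_2).$$
Indeed, both sides are $B$-linear, and they agree on $P_1\bt P_2\subset\Phi(P_1\bt P_2)$ by naturality of $\sigma$ in $\ZZ$. Use this identity twice, and then (\ref{u}). For every $p':\Phi(Q)\to L'$ we find
\begin{align*}
p'(\bS e)_Q&=\frac{d_Q}{D}(\tev_L\bt1)(1\bt\mu_{L^*,L'})(p\bt\bar p\bt p')\big(\Phi(\coev_P)\bt1\big)\\
&=\frac{d_Q}{D}(\tev_L\bt1)(1\bt\mu_{L^*,L'})(\coev_L\bt1)\,p'\\
&=\frac{d_Q}{D}\,\frac{\tr\,\mu_{L^*,L'}}{d_{L'}/d_B}\,p'.
\end{align*}
In other words,
\begin{equation}\label{scalar}
(\bS e)_Q=\frac{d_Q}{d_{L'}}S^K_{L,L'}\quad\text{on the $L'$-isotypic component of }\Phi(Q).
\end{equation}

(c) The multiplicity of $L'$ in $\Phi(Q)$ is $\dim\Hom(Q,L')$, and
$$\sum_Qd_Q\dim\Hom(Q,L')=d_{L'}.$$
The nonlocal summands of $\Phi(Q)$ are killed by $\bar F$. So (\ref{tr}), (\ref{tr2}) and (\ref{scalar}) give (3), whether or not $N^L$ is zero.

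(d) The functions $(w,\tau)\mapsto Z_N(w,\tau)$ of inequivalent irreducible $K$-modules $N$ are linearly independent over $\C$. Indeed, the lowest power of $q$ in a nontrivial relation would give a relation among the characters of their top levels. These are inequivalent finite dimensional simple modules for the Zhu algebra of $K$ \cite{Z}, so no such relation exists.

Suppose that $N^L=0$. Then (3) is a linear relation among the trace functions of the nonzero $N^{L'}$. The coefficient of $Z_K$ in it is $S^K_{L,B}=d_L/D\ne0$. This is a contradiction, so $N^L\ne0$.
\end{proof}

\begin{cor}\label{cor}
Assume (V4).

(1) The matrix $S^K$ is symmetric and unitary, and its Verlinde coefficients are nonnegative integers.

(2) Each $Z_{N^L}(w,\tau)$ is a weakly holomorphic modular form of weight $\wt[w]$ for $\Gamma(n)$, where $n$ is the order of the matrix ${\rm diag}(\theta_Le^{-2\pi ic_K/24})$.

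(3) The number $\sum_{j,b}S^V_{ij}\,\overline{S^U_{ab}}\,\dim G(M^j,U^b)$ is positive if $M^{i,a}\ne0$, and is zero otherwise.
\end{cor}
\begin{proof}
Part (1) holds for every modular tensor category \cite{BK}, \cite{ENO}. By Theorem \ref{main} and linear independence, the $Z_{N^L}$ afford a linear representation of $SL_2(\Z)$ which lifts the projective representation of $\ZZ_B^0$. The kernel of such a lift contains $\Gamma(n)$ \cite[Theorem II]{DLN}, and (2) follows. By Theorem \ref{thmA} (3), the number in (3) is the coefficient of $Z_K$ in the $S$-transform of $Z_{M^{i,a}}$. By Theorem \ref{main}, this coefficient is the sum of the positive numbers $d_L/D$ over the irreducible summands $N^L$ of $M^{i,a}$.
\end{proof}

For affine cosets, (3) is a conjecture of Kac and Wakimoto \cite{KW}, which Xu \cite{X2} proved with subfactors under a finiteness condition. If $K$ happens to be strong rational, then the $N^L$ are all its irreducible modules, since the vacuum row of its $S$-matrix has no zero entry.

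\section{Connection with affine Lie algebras}

Take $V$ to be a tensor product of affine vertex operator algebras $L_{\wg}(k,0)$ at positive integer levels. Take $U$ to be a tensor product of affine and lattice subalgebras whose conformal vector is fixed by the compact antilinear involution. Each $M^i$ is then a unitary representation of the $L^K(n)$ \cite{GKO}, so (V4) holds and all the results above apply. Up to conjugation, this includes the subalgebra generated by any semisimple Lie subalgebra of $V_1$. The matrices $S^V$ and $S^U$ are products of Kac--Peterson and lattice $S$-matrices \cite{KP}, \cite{DKR}.

For example, let $V=L_{\wg}(k,0)$ and $U=V_{\sqrt kQ_L}$, where $Q_L$ is the lattice spanned by the long roots. Then $K=K(\g,k)$, and
$$\overline{S^U_{\lambda\lambda'}}=|Q_L^\circ/kQ_L|^{-1/2}e^{2\pi i\<\lambda,\lambda'\>/k}.$$
In this case Theorem \ref{thmA} (3) is the main theorem of \cite{DKR}.

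Theorem \ref{main} becomes more explicit when the Kac--Wakimoto set $\Gamma$ consists of simple currents, that is, of invertible objects. For $J\in\Gamma$ the module $\Phi(J)$ is then simple and has a nonzero map to $B$, so $\Phi(J)\cong B$. Hence $\Gamma$ is a group and $B=\oplus_{J\in\Gamma}J$. Let $\Gamma_P$ be the stabilizer of a simple object $P$, and put
$$\Omega=\{P\text{ simple}\mid\theta_{J\bt P}=\theta_P\text{ for all }J\in\Gamma\}.$$
Fix nonzero $\xi_J\in G(J)$ and, for $J\in\Gamma_P$, nonzero $f_{J,P}:J\bt P\to P$. Define operators $T_{J,P}$ on $F(P)$ and numbers $S^J_{P,Q}$ by
$$T_{J,P}\,m=F(f_{J,P})(\xi_Jm),\qquad\bS f_{J,P}=\sum_{Q:\,J\in\Gamma_Q}S^J_{P,Q}f_{J,Q}.$$
We take $\xi_1=\1$ and $f_{1,P}=1_P$, so that $S^1=S^V\otimes\overline{S^U}$. The formula in (3) below has the form proposed by Fuchs, Schellekens and Schweigert \cite{FSS1}, \cite{FSS2}.

\begin{prop}\label{sc}
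Assume (V4) and that $\Gamma$ consists of simple currents.

(1) For simple $P$, $F(P)\ne0$ if and only if $P\in\Omega$. For $P,Q\in\Omega$,
$$\dim\Hom_K(F(P),F(Q))=|\{J\in\Gamma\mid J\bt P\cong Q\}|.$$

(2) For $P\in\Omega$, $\End_KF(P)$ is a twisted group algebra of $\Gamma_P$ with basis $T_{J,P}$. The $N^L$ are labeled by the pairs $(P,\psi)$, where $P$ represents an orbit of $\Gamma$ in $\Omega$ and $\psi$ is an irreducible character of this algebra.

(3) $\displaystyle S^K_{(P,\psi),(Q,\psi')}=\frac{|\Gamma|}{|\Gamma_P||\Gamma_Q|}\sum_{J\in\Gamma_P\cap\Gamma_Q}\psi(T_{J,P}^{-1})\,S^J_{P,Q}\,\psi'(T_{J,Q})$.
\end{prop}
\begin{proof}
Since $\Phi(J\bt P)\cong\Phi(P)$, a simple summand of $\Phi(P)$ contains all members of the orbit of $P$ with the same multiplicity, and nothing else. So it is local exactly when $P\in\Omega$. By Theorem \ref{main}, $\bar F$ is fully faithful on $\ZZ_B^0$. Now (\ref{kl}) gives (1) and shows that the $T_{J,P}$ form a basis. Each $T_{J,P}$ is invertible, because $\xi_{J^*}\xi_J\ne0$ by (\ref{Gpair}). Together with Lemma \ref{vac} (3), this gives (2).

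The central idempotent of $\psi$ is $\frac{\psi(1)}{|\Gamma_P|}\sum_J\psi(T_{J,P}^{-1})T_{J,P}$, and it is a sum of $\psi(1)$ primitive idempotents. Apply $\bS$ to it, and evaluate $\psi'$ on the $Q$-component. By (\ref{scalar}), for $L=(P,\psi)$ and $L'=(Q,\psi')$ we get
$$\frac{1}{|\Gamma_P|}\sum_J\psi(T_{J,P}^{-1})S^J_{P,Q}\psi'(T_{J,Q})=\psi'(1)\frac{d_Q}{d_{L'}}S^K_{L,L'}.$$
Since $d_{L'}=\psi'(1)d_Q|\Gamma|/|\Gamma_Q|$, this is (3).
\end{proof}

Consider finally the diagonal coset, with $\g$ simple,
$$V=L_{\wg}(k_1,0)\otimes L_{\wg}(k_2,0),\qquad U=L_{\wg}(k_1+k_2,0).$$
The simple objects of $\ZZ$ are triples $(\Lambda',\Lambda'';\Lambda)$ of dominant weights. We use two facts from \cite{KW}, recalled in \cite[Section 3]{Lin}. The multiplicity space of a triple is nonzero exactly when $\Lambda'+\Lambda''-\Lambda$ is in the root lattice. It can contain vectors of weight zero only for the triples $(k_1\Lambda_j,k_2\Lambda_j;(k_1+k_2)\Lambda_j)$, where $\Lambda_j$ is zero or a fundamental weight whose simple root has coefficient $1$ in the highest root. These triples are simple currents. For each of them the product of the two highest weight vectors has $L^K(0)$-weight zero, since $L_{\wg}(k,k\Lambda_j)$ has conformal weight $k\<\Lambda_j,\Lambda_j\>/2$. So they form the group $\Gamma$, and Proposition \ref{sc} applies for all $\g$, $k_1$ and $k_2$. In particular, a nonzero multiplicity space with cyclic stabilizer $\Gamma_P$ is a sum of $|\Gamma_P|$ inequivalent irreducible modules.

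In the following case every entry is expressed by Kac--Peterson matrices. Compare \cite{X1} for the conformal nets of type $A$.

\begin{prop}
Let $\g=sl_p$ with $p$ prime, and suppose that $p$ divides $k_1$ and $k_2$. Let $\rho$ be the Weyl vector and $P_0=(\frac{k_1}{p}\rho,\frac{k_2}{p}\rho;\frac{k_1+k_2}{p}\rho)$. Then $F(P_0)$ is a sum of $p$ inequivalent irreducible modules $N_1,\dots,N_p$, and $F(P)$ is irreducible for every other $P\in\Omega$. For orbit representatives $P,Q\in\Omega$ different from $P_0$, the $S$-matrix of the trace functions is
$$S^K_{P,Q}=pS^1_{P,Q},\qquad S^K_{P,N_r}=S^1_{P,P_0},\qquad S^K_{N_r,N_s}=\delta_{rs}+\frac{S^1_{P_0,P_0}-1}{p}.$$
\end{prop}
\begin{proof}
The group $\Gamma$ has order $p$ and rotates the affine Dynkin labels. So $P_0$ is the only triple with a nontrivial stabilizer. By Proposition \ref{sc} it is enough to show that $S^J_{P_0,P_0}=1$ for $J\ne1$.

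The space $H(J)$ is one dimensional. The function $\tr_{F(P_0)}T_{J,P_0}o(w)q^{L^K(0)-c_K/24}$ of $w$ and $\tau$ is nonzero, by the linear independence of the $Z_{N_r}$. By Theorem \ref{thmA} it transforms by a character of $SL_2(\Z)$, whose value on $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ is $S^J_{P_0,P_0}$. For $L_{\wg}(k,\frac kp\rho)$, the conformal weight minus $1/24$ of the central charge equals
$$\frac{(k+p)\<\rho,\rho\>}{2p^2}-\frac{\<\rho,\rho\>}{2p}=\frac{k\<\rho,\rho\>}{2p^2}.$$
This is linear in $k$, so $L^K(0)-c_K/24$ has integer eigenvalues on $F(P_0)$. The character is therefore trivial on $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. This matrix generates the abelianization of $SL_2(\Z)$, so the character is trivial.
\end{proof}

\end{document}
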